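\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\git}{/\!\!/}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
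\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Torus actions on semi-stable quotients of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fixed point locus of a torus on the whole GIT quotient of a representation of a connected reductive group, in any characteristic and with no assumption on stabilizers. It is stratified by good quotients of open subsets of linear subspaces by Levi subgroups, up to isomorphism in characteristic zero and up to universal homeomorphism in general. We classify its connected and its irreducible components and decide which strata are non-empty. Examples show that a component need not be normal, in positive characteristic even inside the stable locus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

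Let $G$ be a connected reductive group over an algebraically closed field $k$, let $V$ be a finite-dimensional representation of $G$, and let $\theta$ be a character. Toric varieties and moduli spaces of quiver representations supply many examples of the GIT quotient
\[
\pi\colon V^{\sst}(G,\theta)\longrightarrow Y:=V^{\sst}(G,\theta)\git G .
\]
If a torus $\TT=\Gm^r$ acts linearly on $V$ and commutes with $G$, then it acts on $Y$. The aim of this paper is to describe the fixed point locus $Y^\TT$, with its reduced structure.

For moduli of stable quiver representations, Weist \cite{Wei13} identified the fixed point components with stable moduli spaces of a covering quiver. Brecan and Franzen \cite[Theorem~6.3]{BF23} extended this to arbitrary $(G,V,\theta)$, provided that $k$ has characteristic zero and $G$ acts freely on the stable locus. They show that the fixed point components of the \emph{stable} quotient $Y^\st\sub Y$ are the quotients $V_\rho^\st(G_\rho,\theta)/G_\rho$. Here $\rho\colon\TT\to G$ is a homomorphism, $G_\rho$ is its centralizer, and $V_\rho$ is the subspace on which $\TT$ acts through $\rho$. They leave open how to describe the fixed points in positive characteristic and how to decide which $\rho$ occur. For Deligne--Mumford stacks, it is well known that finite stabilizers force one to replace $\TT$ by a finite cover; see \cite{AJ24} and \cite[Appendix~A]{AKLPR22}.

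We remove the assumptions on the characteristic and on the stabilizers, and we treat all of $Y$. Accordingly, we allow rational homomorphisms $\rho=(\rho_1,\ldots,\rho_r)$, which we call \emph{lifts}. If $T$ is a maximal torus of $G$ with Weyl group $W$, then conjugacy classes of lifts are $W$-orbits of rational points of $\cA:=\Hom(\TT,T)\otimes\R$. Each lift gives a morphism
\[
i_\rho\colon Y_\rho:=V_\rho^\sst(G_\rho,\theta)\git G_\rho\longrightarrow Y^\TT .
\]
A strictly semi-stable fixed point can lie in the image of $i_\rho$ for infinitely many non-conjugate $\rho$, and $i_\rho$ need not be injective. The following notion resolves both problems. Fix a $W$-invariant rational inner product on $X_*(T)_\Q$. Call $v\in V_\rho^\sst(G_\rho,\theta)$ \emph{centered} if every one-parameter subgroup $\lambda$ of $G_\rho$ for which $\lim_{z\to0}\lambda(z)v$ exists and $\langle\theta,\lambda\rangle=0$ is orthogonal to $\rho_1,\ldots,\rho_r$. The centered points form an open set $V_\rho^\cen$, which contains the stable points and has a good quotient.

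\begin{thm*}[Theorem~\ref{t:main}]
The fixed point locus $Y^\TT$ is the disjoint union of the locally closed sets $F_\rho=\pi(V_\rho^\cen)$, where $\rho$ runs through the lifts up to conjugation. Finitely many are non-empty. These are irreducible, and
\[
i_\rho\colon V_\rho^\cen\git G_\rho\longrightarrow F_\rho
\]
is a finite universal homeomorphism. In characteristic zero it is an isomorphism, and $Y_\rho$ is the normalization of $\overline{F_\rho}$. The connected components of $(Y^\st)^\TT$ are the non-empty sets $F_\rho\cap Y^\st$, and their preimages under $i_\rho$ are the quotients $V_\rho^\st(G_\rho,\theta)/G_\rho$.
\end{thm*}

The assertions made for characteristic zero hold in every characteristic if $G$ is a torus, for quiver moduli, and wherever the stabilizer group schemes are linearly reductive.

Different irreducible components of $Y^\TT$ may meet. Both kinds of components can be read off from the function $d(\rho)=\dim Y_\rho$, which extends to an upper semi-continuous function on $\cA/W$; we set $\dim\emptyset=-1$.

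\begin{thm*}[Theorem~\ref{t:components}]
The connected components of $Y^\TT$ correspond to those of $\{d\geq0\}$. For $n\geq 0$, the irreducible components of dimension $n$ correspond to the connected components of $\{d\geq n\}$ on which $d$ is identically $n$. The irreducible component belonging to such a set is $\overline{F_\rho}$, where $\rho$ is its point of minimal norm.
\end{thm*}

In Theorem~\ref{t:nonempty} we compute $d$ and give necessary and sufficient conditions for $F_\rho$ and $F_\rho\cap Y^\st$ to be non-empty. They involve only weights, roots and $\theta$.

Thus, in characteristic zero, the normalization of every irreducible component of $Y^\TT$ is the GIT quotient of a linear subspace by a Levi subgroup. One would like to omit the normalization and the restriction on the characteristic. Neither is possible. In characteristic zero, $Y^\TT$ can be a Whitney umbrella (Example~\ref{e:umbrella}). In every positive characteristic, a component of $(Y^\st)^\TT$ can be non-normal although $G(k)$ acts freely on the stable points, and $i_\rho$ can be inseparable (Examples~\ref{e:nonnormal} and~\ref{e:insep}).

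The main ingredient of the proof is that a polystable point above $Y^\TT$ has a unique lift of minimal norm, and that minimality is detected by the open condition of being centered. Minimizing a norm in order to make a canonical choice is an idea from the theory of instability \cite{Kem78,Kir84}. To compare $G$ with $G_\rho$, we refine the fixed point argument of \cite[Theorem~4.6]{BF23}. The finiteness of $i_\rho$ is a variant of a theorem of Luna \cite{Lun75}; see also \cite{BGM19} and \cite[Proposition~5.4]{BF23}.

Section~\ref{s:setup} fixes notation, and Section~\ref{s:limits} compares limits under $G$ and $G_\rho$. Minimal lifts and centered points are the subject of Section~\ref{s:lifts}. We study $i_\rho$ in Section~\ref{s:finite} and prove the two theorems above in Section~\ref{s:analysis}. Section~\ref{s:nonempty} deals with non-emptiness, Section~\ref{s:quiver} with quiver moduli, and Section~\ref{s:examples} with the counterexamples.

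\section{Setup}\label{s:setup}

Let $k,G,V,\theta,\TT,T,W$ be as in the introduction. We write $gv$ and $t.v$ for the two actions. Points are $k$-points, and subgroups and subvarieties are reduced unless we say otherwise.

Let $k[V]^{G,n\theta}$ consist of the functions $f$ with $f(gv)=\theta(g)^nf(v)$. Then $Y=\Proj\bigoplus_{n\geq0}k[V]^{G,n\theta}$, and $V^\sst=V^\sst(G,\theta)$ is the set where some such function with $n>0$ does not vanish. The variety $Y$ is empty, or irreducible and normal. The map $\pi$ is a good quotient; in particular, it is affine and sends closed invariant sets to closed sets. A point is \emph{polystable} if it is semi-stable and its orbit is closed in $V^\sst$. Each fiber of $\pi$ contains exactly one polystable orbit. A polystable point with finite stabilizer is \emph{stable}. The stable locus $V^\st$ is the preimage of an open set $Y^\st\sub Y$.

For $\lambda\in X_*(G)$, let $V^{\lambda\geq0}$, $V^{\lambda>0}$ and $V^\lambda$ be the sums of the weight spaces of non-negative, positive and zero weight. The limit $q_\lambda(v):=\lim_{z\to0}\lambda(z)v$ exists precisely for $v\in V^{\lambda\geq0}$. This subspace is invariant under the parabolic subgroup
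\[
P_\lambda=\{p\in G\mid \lim_{z\to0}\lambda(z)p\lambda(z)^{-1}\text{ exists}\},
\]
so $GV^{\lambda\geq0}$ is closed. Only finitely many sets $GV^{\lambda\geq0}$ occur, because we may take $\lambda\in X_*(T)$. We put
\[
\Lambda_G(v):=\{\lambda\in X_*(G)\mid v\in V^{\lambda\geq0},\ \langle\theta,\lambda\rangle=0\}.
\]
We use the following form of the numerical criterion; see \cite[Propositions~2.5 and~2.6]{Kin94} and \cite{Kem78}.

\begin{thm}[Hilbert--Mumford criterion]\label{t:HM}
Let $v\in V$.
\begin{enumerate}
\item It is semi-stable if and only if $\langle\theta,\lambda\rangle\geq0$ whenever $v\in V^{\lambda\geq0}$.
\item It is stable if and only if it is semi-stable and $\Lambda_G(v)=\{0\}$.
\item If it is semi-stable, then $q_\lambda(v)$ is polystable for some $\lambda\in\Lambda_G(v)$.
\end{enumerate}
\end{thm}

If $v$ is semi-stable and $\lambda\in\Lambda_G(v)$, then all $f\in k[V]^{G,n\theta}$ agree at $v$ and $q_\lambda(v)$. So $q_\lambda(v)$ is semi-stable and has the same image in $Y$. A one-parameter subgroup which fixes a semi-stable point $v$ lies in $\Lambda_G(v)$, by~(1).

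\begin{defn}
A \emph{lift} is a tuple $\rho=(\rho_1,\ldots,\rho_r)$ of commuting rational one-parameter subgroups of $G$. Choose $n>0$ such that $\sigma=n\rho$ is a homomorphism $\TT\to G$, and set
\[
S_\rho:=\{(\sigma(t)^{-1},t^n)\mid t\in\TT\}\sub G\times\TT,\qquad V_\rho:=V^{S_\rho},\qquad G_\rho:=C_G(\sigma(\TT)).
\]
\end{defn}

These do not depend on $n$. The Levi subgroup $G_\rho$ acts on $V_\rho=\{v\mid t^n.v=\sigma(t)v\text{ for all }t\}$. We write $V_\rho^\sst$, $V_\rho^\st$ and $\pi_\rho\colon V_\rho^\sst\to Y_\rho$ for the objects attached to $(G_\rho,V_\rho,\theta)$. Since $S_\rho$ maps onto $\TT$, we have $\pi(V_\rho\cap V^\sst)\sub Y^\TT$.

Every tuple of commuting rational one-parameter subgroups is conjugate to a tuple in $X_*(T)_\Q$, which is unique up to $W$. Indeed, if $\rho$ and $\rho'=g\rho g^{-1}$ both take values in $T$, then $T$ and $gTg^{-1}$ are conjugate in $G_{\rho'}$. Hence our $W$-invariant inner product defines a conjugation-invariant number $(\lambda,\eta)$ for all commuting $\lambda$ and $\eta$. For a lift $\rho$ and $\lambda\in X_*(G_\rho)$, we put
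\[
\|\rho\|^2:=\sum_i(\rho_i,\rho_i),\qquad (\rho,\lambda):=\bigl((\rho_1,\lambda),\ldots,(\rho_r,\lambda)\bigr)\in\Q^r .
\]

\section{Limits which are compatible with a torus}\label{s:limits}

The use of Borel's fixed point theorem in the next lemma is taken from \cite[Theorem~4.6]{BF23}. We add control over the limit point.

\begin{lem}\label{l:borel}
Let $S\sub G\times\TT$ be a torus which fixes $v\in V$, and let $C\sub V$ be closed and invariant under $G$ and $S$. Suppose that $\lambda\in X_*(G)$ is such that $q_\lambda(v)$ exists and lies in $C$. Then some $G$-conjugate $\nu$ of $\lambda$ has the same property and commutes with $S$.
\end{lem}

\begin{proof}
The set $D=\{u\in V^{\lambda\geq0}\mid q_\lambda(u)\in C\}$ is closed. It is $P_\lambda$-invariant, as $q_\lambda(pu)=p_0q_\lambda(u)$ for $p_0=\lim\lambda(z)p\lambda(z)^{-1}$. Hence
\[
E:=\{gP_\lambda\mid g^{-1}v\in D\}
\]
is a non-empty closed subset of $G/P_\lambda$. For $(h,t)\in S$ we have $t.C=C$, so $t.D=D$. Moreover $(hg)^{-1}v=t.(g^{-1}v)$. Thus $E$ is invariant under the projection $S'$ of $S$ to $G$.

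By Borel's theorem, $S'$ fixes a point $gP_\lambda\in E$, that is, $g^{-1}S'g\sub P_\lambda$. The maximal tori of $P_\lambda$ are conjugate. After changing $g$ within its coset, $g^{-1}S'g$ therefore commutes with $\lambda$. Take $\nu=g\lambda g^{-1}$.
\end{proof}

\begin{prop}\label{p:stability}
For every lift $\rho$ we have $V_\rho\cap V^\sst=V_\rho^\sst$ and $V_\rho\cap V^\st=V_\rho^\st$. Every $G_\rho$-polystable point of $V_\rho$ is $G$-polystable.
\end{prop}

\begin{proof}
Let $v\in V_\rho$. By Lemma~\ref{l:borel} with $S=S_\rho$ and $C=V$, each one-parameter subgroup of $G$ with a limit at $v$ is conjugate to one of $G_\rho$ with a limit at $v$. The two equalities follow from Theorem~\ref{t:HM}.

Let $x\in V_\rho$ be $G_\rho$-polystable, and let $O$ be the polystable $G$-orbit above $\pi(x)$. It is $\TT$-invariant because $\pi(x)$ is fixed. Theorem~\ref{t:HM}(3) and Lemma~\ref{l:borel} give $\nu\in\Lambda_{G_\rho}(x)$ with $q_\nu(x)\in\overline O\cap V^\sst=O$. But $q_\nu(x)\in G_\rho x$ by polystability. So $x\in O$.
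\end{proof}

In particular, the inclusion $V_\rho\sub V$ induces a morphism $i_\rho\colon Y_\rho\to Y$.

\begin{lem}\label{l:cochar}
Let $v$ be semi-stable, and let $x$ be polystable with $\pi(x)=\pi(v)$.
\begin{enumerate}
\item Every $\lambda\in\Lambda_G(v)$ has a conjugate which fixes $x$.
\item Every $\eta\in X_*(G)$ which fixes $x$ is conjugate to the difference of two commuting elements of $\Lambda_G(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The torus $S=\lambda(\Gm)\times\{1\}$ fixes $v'=q_\lambda(v)$. Theorem~\ref{t:HM}(3) and Lemma~\ref{l:borel}, with $C=\overline{Gx}$, give $\nu\in\Lambda_G(v')$ which commutes with $\lambda$ and satisfies $q_\nu(v')\in Gx$. This limit is fixed by $\lambda$.

(2) After translating $x$ and conjugating $\eta$, we may assume that $x=q_\lambda(v)$ with $\lambda\in\Lambda_G(v)$. Both $\lambda$ and $\eta$ fix $x$. Conjugating $\eta$ in the stabilizer, we may assume that they commute. As $v\in x+V^{\lambda>0}$ and $\langle\theta,\eta\rangle=0$, we get $m\lambda+\eta\in\Lambda_G(v)$ for large $m$.
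\end{proof}

\section{Minimal lifts of fixed points}\label{s:lifts}

Let $K_x$ be the stabilizer of $x\in V$ in $G\times\TT$. Thus $x\in V_\rho$ if and only if $S_\rho\sub K_x$. The group $K_x$ acts on lifts by conjugation, through its projection to $G$.

\begin{prop}\label{p:minimal}
Let $x$ be polystable with $\pi(x)\in Y^\TT$. Let $A$ be a maximal torus of $K_x$, and put $A_0=(A\cap G)^\circ$ and $\cL_A=\{\rho\mid S_\rho\sub A\}$.
\begin{enumerate}
\item The set $\cL_A$ is a non-empty affine space over $X_*(A_0)_\Q^r$. Every lift $\rho$ with $x\in V_\rho$ is $K_x^\circ$-conjugate to an element of $\cL_A$.
\item Among all lifts $\rho$ with $x\in V_\rho$, exactly one has minimal norm; call it $\rho_x$. It is the unique $\rho\in\cL_A$ with $(\rho,\eta)=0$ for all $\eta\in X_*(A_0)$.
\item We have $\rho_{gx}=g\rho_xg^{-1}$ for all $g\in G$. In particular, $gx=x$ implies $g\in G_{\rho_x}$.
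\end{enumerate}
\end{prop}

\begin{proof}
The orbit $Gx$ is $\TT$-invariant, being the only polystable orbit above a fixed point. So $K_x\to\TT$ is surjective. The same is then true for $K_x^\circ$ and for its maximal torus $A$. We obtain an exact sequence
\[
0\longrightarrow X_*(A_0)_\Q\longrightarrow X_*(A)_\Q\longrightarrow\Q^r\longrightarrow0 .
\]
Its splittings $e_i\mapsto(-\rho_i,e_i)$ are the elements of $\cL_A$. Together with the conjugacy of maximal tori, this proves~(1).

Let $\rho_A$ be the point of $\cL_A$ of minimal norm. It is characterized by orthogonality to $X_*(A_0)$. The normalizer of $A$ in $K_x$ preserves $\cL_A$ and the norm. It therefore fixes $\rho_A$ and centralizes $S_{\rho_A}$.

The orbit $(G\times\TT)x=Gx$ is affine, since it is closed in a fiber of $\pi$. Hence $K_x^\circ$ is reductive by Matsushima's criterion, which holds in every characteristic \cite{Ric77}. In a connected reductive group, a subtorus of a maximal torus on which the Weyl group acts trivially is annihilated by all roots, so it is central. Thus $K_x^\circ$ fixes $\rho_A$, and (2) follows from~(1). Assertion~(3) follows from the uniqueness in~(2).
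\end{proof}

\begin{defn}
The \emph{type} of $y\in Y^\TT$ is the conjugacy class of $\rho_x$, where $x$ is any polystable point above $y$. Let $F_\rho$ be the set of fixed points of type $\rho$. The set of \emph{centered} points is
\[
V_\rho^\cen:=\{v\in V_\rho^\sst\mid(\rho,\lambda)=0\text{ for all }\lambda\in\Lambda_{G_\rho}(v)\}.
\]
\end{defn}

\begin{lem}\label{l:centered}
The set $V_\rho^\cen$ contains $V_\rho^\st$ and is the preimage of an open set $Y_\rho^\cen\sub Y_\rho$, so that $Y_\rho^\cen=V_\rho^\cen\git G_\rho$. For a $G_\rho$-polystable point $x\in V_\rho$, the following are equivalent:
\begin{enumerate}
\item $x$ is centered;
\item $(\rho,\eta)=0$ for all $\eta\in X_*(G_\rho)$ which fix $x$;
\item $\rho_x=\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Stable points are centered by Theorem~\ref{t:HM}(2). We obtain $V_\rho^\cen$ from $V_\rho^\sst$ by removing some of the finitely many closed sets $G_\rho V_\rho^{\lambda\geq0}$, so it is open. Apply Lemma~\ref{l:cochar} to the action of $G_\rho$ on $V_\rho$. It shows that a point $v$ with $\pi_\rho(v)=\pi_\rho(x)$ is centered if and only if (2) holds. Hence $V_\rho^\cen$ is a union of fibers of $\pi_\rho$, its image is open, and (1) is equivalent to~(2).

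By Proposition~\ref{p:stability}, $x$ is $G$-polystable. Choose a maximal torus $A$ of $K_x$ containing $S_\rho$. Then $A_0$ is a maximal torus of the normal subgroup $K_x\cap G$. It lies in $G_\rho$, so it is also a maximal torus of the stabilizer of $x$ in $G_\rho$. Therefore (2) says that $\rho$ is orthogonal to $X_*(A_0)$. This is equivalent to (3) by Proposition~\ref{p:minimal}.
\end{proof}

\begin{prop}\label{p:bijective}
We have $i_\rho^{-1}(F_\rho)=Y_\rho^\cen$, and $i_\rho\colon Y_\rho^\cen\to F_\rho$ is bijective.
\end{prop}

\begin{proof}
Represent a point of $Y_\rho$ by a $G_\rho$-polystable, hence $G$-polystable, point $x$. If $\rho_x$ is conjugate to $\rho$, then they have the same norm, and $\rho_x=\rho$ by uniqueness. With Lemma~\ref{l:centered}, this proves the first claim.

If two such centered points $x,x'$ have the same image in $Y$, then $x'=gx$ for some $g\in G$. We get $\rho=\rho_{x'}=g\rho g^{-1}$, so $g\in G_\rho$. This is injectivity. Finally, above $y\in F_\rho$ there is a polystable $x$ with $\rho_x=\rho$. Then $x\in V_\rho^\sst$, and $y$ lies in the image of $i_\rho$.
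\end{proof}

\section{A finite morphism of quotients}\label{s:finite}

\begin{prop}\label{p:finite}
For every lift $\rho$, the morphism $i_\rho\colon Y_\rho\to Y$ is finite.
\end{prop}

\begin{proof}
Let $G$ act on $k$ by $\theta^{-1}$, and put $R=k[V\oplus k]^G$ and $R_\rho=k[V_\rho\oplus k]^{G_\rho}$. If we grade by the degree in the last coordinate, then $Y=\Proj R$ and $Y_\rho=\Proj R_\rho$. It suffices to show that $R_\rho$ is a finite $R$-module.

For this we use the total degree. Let $R_+$ be the ideal of elements without constant term, and suppose that it vanishes at $(v,c)\in V_\rho\oplus k$. By the Hilbert--Mumford criterion for the null cone, some $\lambda\in X_*(G)$ drives $(v,c)$ to $0$. Lemma~\ref{l:borel} with $C=\{0\}$ gives a conjugate $\nu\in X_*(G_\rho)$ which drives $v$ to $0$. It acts on $c$ as $\lambda$ does. Hence $(R_\rho)_+$ vanishes at $(v,c)$ too.

The quotient map $V_\rho\oplus k\to\Spec R_\rho$ is surjective, so $R_+R_\rho$ vanishes only at the vertex. Thus $R_\rho/R_+R_\rho$ is finite-dimensional, and the graded Nakayama lemma finishes the proof.
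\end{proof}

\begin{defn}
Let $x$ be polystable, and let $H\sub G$ be its stabilizer group \emph{scheme}. We call $\pi(x)$ \emph{tame} if $H$ is linearly reductive, or if $H$ is smooth and $T_x(Gx)$ has an $H$-invariant complement in $V$.
\end{defn}

Such a complement exists in the first case as well. All points are tame if $\operatorname{char}k=0$, by Matsushima's criterion, or if $G$ is a torus.

We need Luna's fundamental lemma \cite{Lun73}. The following version is valid in every characteristic; it is a special case of \cite[Theorem~3.14]{AHR19}.

\begin{thm}[Luna; Alper--Hall--Rydh]\label{t:luna}
Let $\phi\colon X\to X'$ be an equivariant morphism of affine $G$-varieties which is \'etale at $x$. Suppose that $x$ and $\phi(x)$ have closed orbits and the same stabilizer group scheme. Then $X\git G\to X'\git G$ is \'etale at the image of $x$.
\end{thm}

\begin{lem}\label{l:slice}
Let $x$ be polystable with stabilizer group scheme $H$, and let $N$ be an $H$-invariant complement of $T_x(Gx)$. Choose $f\in k[V]^{G,n\theta}$ with $n>0$ and $f(x)\neq0$. Then $f$ is $H$-invariant, and the natural morphism $\Spec\bigl(k[x+N]^H\bigr)_f\to Y$ is \'etale at the image of $x$.
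\end{lem}

\begin{proof}
Since $H$ fixes $x$ and $f(x)\neq0$, the character $n\theta$ is trivial on $H$. Let $U$ be the locus $f\neq0$ in $x+N$. The variety $X=G\times^HU$ is smooth and affine, being smooth and affine over $G/H=Gx$. We have $k[X]^G=k[U]^H=(k[x+N]^H)_f$. The orbit of $[1,x]$ is a section of $X\to G/H$, so it is closed, and the stabilizer is $H$. The tangent space at $[1,x]$ is $T_x(Gx)\oplus N$. Hence the morphism $X\to\{v\in V\mid f(v)\neq0\}$, $[g,u]\mapsto gu$, is \'etale there. Apply Theorem~\ref{t:luna}.
\end{proof}

\begin{prop}\label{p:immersion}
If $y\in F_\rho$ is tame, then $i_\rho$ is a closed immersion over a neighborhood of $y$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:bijective} and Lemma~\ref{l:centered}, the fiber $i_\rho^{-1}(y)$ is a single point $\pi_\rho(x)$, where $x$ is polystable for $G_\rho$ and $G$, and $\rho_x=\rho$. Let $H\sub G$ be its stabilizer group scheme, and put $S=S_\rho$.

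We claim that $S$ centralizes $H$. It normalizes $H$, and it centralizes the points of $H$ by Proposition~\ref{p:minimal}(3). This settles the case of smooth $H$. Otherwise, $H$ is linearly reductive and the characteristic is positive. Then $H^\circ$ is diagonalizable by Nagata's theorem (see \cite[Section~2.1]{AHR19}), and the connected group $S$ centralizes it by rigidity. The claim follows. Thus $H\sub G_\rho$ as schemes, and $H$ is also the stabilizer of $x$ in $G_\rho$.

The torus $S$ acts on $\Hom_H(V,T_x(Gx))$, and the weight zero part of a projection onto $T_x(Gx)$ is again a projection. So $T_x(Gx)$ has a complement $N$ which is invariant under both $H$ and $S$. The morphism $Gx=G/H\to G/G_\rho$ is $S$-equivariant, its fiber through $x$ is $G_\rho/H=G_\rho x$, and $(\mathfrak g/\mathfrak g_\rho)^S=0$. Hence $T_x(Gx)^S=T_x(G_\rho x)$, and
\[
V_\rho=T_x(G_\rho x)\oplus N^S .
\]
Applying Lemma~\ref{l:slice} to $G_\rho$ and to $G$, we obtain a commutative square
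\[
\begin{array}{ccc}
\Spec\bigl(k[x+N^S]^H\bigr)_f&\longrightarrow&\Spec\bigl(k[x+N]^H\bigr)_f\\
\downarrow&&\downarrow\\
Y_\rho&\longrightarrow&Y
\end{array}
\]
whose vertical maps are \'etale at the images of $x$. The top map is a closed immersion, because the projection $N\to N^S$ is $H$-equivariant and therefore extends invariant functions.

So $i_\rho$ is injective on the tangent space at $\pi_\rho(x)$, and its scheme-theoretic fiber over $y$ is a reduced point. As $i_\rho$ is finite, Nakayama's lemma shows that $\mathcal O_Y\to i_{\rho*}\mathcal O_{Y_\rho}$ is surjective near $y$.
\end{proof}

\section{Analysis of the fixed point locus}\label{s:analysis}

We first extend the notation to all points $\rho$ of $\cA=X_*(T)_\R^r$. Let $V_\rho$ be the sum of the weight spaces of $T\times\TT$ whose weights $(\chi,w)\in X^*(T)\times\Z^r$ satisfy $\langle\chi,\rho_i\rangle=w_i$ for all $i$. For rational $\rho$ this is the old definition. Put
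\[
\cH_\rho:=\{\rho'\in\cA\mid V_\rho\sub V_{\rho'}\},\qquad Z_\rho:=\pi(V_\rho\cap V^\sst),\qquad d(\rho):=\dim Z_\rho .
\]
Only finitely many sets $\cH_\rho$ and $Z_\rho$ occur, and $Z_\rho$ depends only on $W\rho$. Each $\cH_\rho$ is an affine subspace defined over $\Q$. Moreover,
\begin{equation}\label{e:semicont}
V_{\rho'}\sub V_\rho\quad\text{and}\quad Z_{\rho'}\sub Z_\rho\qquad\text{for all $\rho'$ near $\rho$.}
\end{equation}
Hence $\rho$ is a limit of rational points $\rho'$ with $V_{\rho'}=V_\rho$. For rational $\rho$ we have $Z_\rho=i_\rho(Y_\rho)$, and $d(\rho)=\dim Y_\rho$ by Proposition~\ref{p:finite}. So every non-empty $Z_\rho$ is a closed irreducible subset of $Y^\TT$.

\begin{thm}\label{t:main}
We have $Y^\TT=\bigsqcup_\rho F_\rho$, where $\rho$ runs through the rational points of $\cA$ up to $W$, and $F_\rho=\pi(V_\rho^\cen)$. Only finitely many $F_\rho$ are non-empty. For these the following hold.
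\begin{enumerate}
\item The set $F_\rho$ is open and dense in $Z_\rho$, and $i_\rho\colon V_\rho^\cen\git G_\rho\to F_\rho$ is a finite universal homeomorphism.
\item This morphism is an isomorphism over a neighborhood of every tame point. If $F_\rho$ contains a tame point, then $Y_\rho\to Z_\rho$ is the normalization. In characteristic zero, therefore, $F_\rho\cong V_\rho^\cen\git G_\rho$, and $Y_\rho$ is the normalization of $\overline{F_\rho}$.
\item The connected components of $(Y^\st)^\TT$ are the non-empty sets $F_\rho\cap Y^\st$. They are irreducible, and $i_\rho^{-1}(F_\rho\cap Y^\st)=V_\rho^\st/G_\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
Every fixed point has exactly one type, and $F_\rho=\pi(V_\rho^\cen)$ by Proposition~\ref{p:bijective}. If $\rho=\rho_x$, then $x\in V_{\rho'}$ for all $\rho'\in\cH_\rho$. So $\rho$ is the point of $\cH_\rho$ nearest to the origin, which leaves finitely many possibilities.

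By Propositions~\ref{p:bijective} and~\ref{p:finite}, the set $Z_\rho\setminus F_\rho=i_\rho(Y_\rho\setminus Y_\rho^\cen)$ is closed, and $Y_\rho^\cen\to F_\rho$ is finite and bijective. Such a morphism of varieties over an algebraically closed field is a universal homeomorphism. This proves~(1).

A surjective closed immersion into a reduced scheme is an isomorphism, so Proposition~\ref{p:immersion} gives the first claim of~(2). If there is a tame point, then $Y_\rho\to Z_\rho$ is finite and birational, and $Y_\rho$ is normal.

By Proposition~\ref{p:stability}, $i_\rho^{-1}(Y^\st)=V_\rho^\st/G_\rho$, which lies in $Y_\rho^\cen$. Hence $F_\rho\cap Y^\st=Z_\rho\cap Y^\st$. The non-empty sets of this form are finite in number, disjoint, irreducible and closed in $Y^\st$. This proves~(3).
\end{proof}

Suppose that $\operatorname{char}k=0$ and that $G$ acts freely on $V^\st$. If $V_\rho^\st\neq\emptyset$, then $S_\rho\cap G$ is trivial, so $\rho$ is a homomorphism $\TT\to T$. Parts (2) and (3) then give \cite[Theorem~6.3]{BF23}.

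\begin{rem}
Let $\operatorname{char}k=0$, and let $X\sub V$ be a closed $(G\times\TT)$-invariant subvariety. Then $(X\cap V^\sst)\git G$ is a closed subvariety of $Y$. It contains the image of a polystable point $x$ if and only if $x\in X$. Its fixed point locus is therefore stratified by the varieties $(X\cap V_\rho^\cen)\git G_\rho$.
\end{rem}

We turn to the components of $Y^\TT$. The space $\cA/W$ carries the Euclidean quotient topology.

\begin{lem}\label{l:Ay}
For $y\in Y^\TT$, the set $\cA_y:=\{\rho\in\cA\mid y\in Z_\rho\}$ is the union of the $W$-translates of one affine subspace. Hence $\cA_y/W$ is non-empty, closed and connected. Its unique point of minimal norm is the type of $y$.
\end{lem}

\begin{proof}
Choose a polystable $x$ above $y$ such that $T\times\TT$ contains a maximal torus $A$ of $K_x$. Clearly $W\cL_A\sub\cA_y$. Conversely, let $\rho\in\cA_y$ be rational. Then $V_\rho$ contains a $G_\rho$-polystable point above $y$, and this point lies in $Gx$ by Proposition~\ref{p:stability}. By Proposition~\ref{p:minimal}(1), $\rho$ is $G$-conjugate, hence $W$-conjugate, to an element of $\cL_A$.

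The set $\cA_y$ is a finite union of subspaces $\cH_\rho$, so it is the closure of its set of rational points. Thus $\cA_y=W\overline{\cL_A}$. The last claim follows from Proposition~\ref{p:minimal}(2).
\end{proof}

\begin{thm}\label{t:components}
For $n\geq0$, let $\Pi_n:=\{\rho\in\cA/W\mid d(\rho)\geq n\}$.
\begin{enumerate}
\item The map $\Gamma\mapsto\bigcup_{\rho\in\Gamma}Z_\rho$ is a bijection from the connected components of $\Pi_0$ to those of $Y^\TT$.
\item Let $\Gamma$ be a connected component of $\Pi_n$ which does not meet $\Pi_{n+1}$. Then $\Gamma$ has a unique point $\rho_\Gamma$ of minimal norm. It is rational, and $Z_\rho=\overline{F_{\rho_\Gamma}}$ for all $\rho\in\Gamma$. The map $\Gamma\mapsto\overline{F_{\rho_\Gamma}}$ is a bijection from the set of these $\Gamma$ to the set of $n$-dimensional irreducible components of $Y^\TT$.
\end{enumerate}
In characteristic zero, the normalization of the component in {\rm(2)} is $V_{\rho_\Gamma}^\sst\git G_{\rho_\Gamma}$.
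\end{thm}

\begin{proof}
(1) Send $\rho\in\Pi_0$ to the connected component of $Y^\TT$ which contains $Z_\rho$. This map is surjective, and it is locally constant by \eqref{e:semicont}. If $y\in Z_\rho\cap Z_{\rho'}$, then $\rho$ and $\rho'$ lie in the connected subset $\cA_y/W$ of $\Pi_0$. Any two of the finitely many sets $Z_\rho$ in one connected component are linked by a chain of such intersections. So the fibers of the map are connected.

(2) Let $Z\sub Y^\TT$ be closed and irreducible of dimension $n$. Choose $y\in Z$ outside all those $Z_\rho$ which do not contain $Z$. Then
\[
\Gamma_Z:=\{\rho\in\cA/W\mid Z\sub Z_\rho\}=\cA_y/W
\]
is a non-empty, closed and connected subset of $\Pi_n$.

Suppose that $Z$ is an irreducible component. Then $Z_\rho=Z$ for all $\rho\in\Gamma_Z$. In particular, $\Gamma_Z$ determines $Z$ and does not meet $\Pi_{n+1}$. If $\rho'\in\Pi_n$ is near $\rho\in\Gamma_Z$, then $Z_{\rho'}\sub Z$ by \eqref{e:semicont}, and equality holds for reasons of dimension. So $\Gamma_Z$ is open in $\Pi_n$ and hence a connected component. By Lemma~\ref{l:Ay}, its point $\rho$ of minimal norm is the type of $y$. Thus $F_\rho\neq\emptyset$ and $\overline{F_\rho}=Z_\rho=Z$.

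Conversely, let $\Gamma$ be as in the statement, and put $Z=Z_\rho$ for some $\rho\in\Gamma$. Then $\rho\in\Gamma_Z$, so $\Gamma_Z\sub\Gamma$. Every $Z_{\rho'}$ containing $Z$ therefore has dimension $n$ and equals $Z$. As $Y^\TT$ is the finite union of the $Z_{\rho'}$, the set $Z$ is an irreducible component, and $\Gamma=\Gamma_Z$.

The last assertion follows from Theorem~\ref{t:main}(2).
\end{proof}

\section{A necessary and sufficient condition for a non-empty stratum}\label{s:nonempty}

Fix a rational point $\rho\in\cA$, and let $W_\rho$ be the Weyl group of $G_\rho$. Let $I_\rho\sub\Sym X^*(T)_\Q$ be the ideal generated by the homogeneous $W_\rho$-invariants of positive degree. Write $m_\chi$ for the multiplicity of $\chi\in X^*(T)$ in $V_\rho$, and define
\[
\Sigma_\rho:=\Bigl\{\lambda\in X_*(T)\ \Bigm|\ \prod_{\langle\chi,\lambda\rangle<0}\chi^{m_\chi}\notin I_\rho\Bigr\},\qquad
\Sigma_\rho^0:=\{\lambda\in\Sigma_\rho\mid\langle\theta,\lambda\rangle=0\}.
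\]
The product is taken in the symmetric algebra. Only finitely many products occur, so $\Sigma_\rho$ is found by a finite computation.

The next lemma adapts the Chern class argument which Crawley-Boevey \cite{CB96} used for subrepresentations of quiver representations; compare also \cite{BS00}.

\begin{lem}\label{l:euler}
For $\lambda\in X_*(T)$, we have $G_\rho V_\rho^{\lambda\geq0}=V_\rho$ if and only if $\lambda\in\Sigma_\rho$.
\end{lem}

\begin{proof}
Put $U=V_\rho^{\lambda\geq0}$, and let $e$ be its codimension in $V_\rho$. Choose a Borel subgroup $B\supseteq T$ of $G_\rho$ which preserves $U$. Each $v\in V_\rho$ defines a section $s_v$ of the bundle $\mathcal E=G_\rho\times^B(V_\rho/U)$ on $G_\rho/B$. Its zero set is the fiber over $v$ of the map $G_\rho\times^BU\to V_\rho$.

If this map is not surjective, then some $s_v$ has no zero, and $c_e(\mathcal E)=0$. If it is surjective, then a general fiber is non-empty of pure codimension $e$ in $G_\rho/B$. In this case $c_e(\mathcal E)$ is represented by a non-zero effective cycle \cite[Proposition~14.1]{Ful98}. It is then non-zero in the rational Chow ring, because $G_\rho/B$ is projective.

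This ring is $\Sym X^*(T)_\Q/I_\rho$, with characters corresponding to first Chern classes of line bundles \cite{Dem74}. Filtering $V_\rho/U$ by $B$-submodules shows that $c_e(\mathcal E)$ is, up to sign, the product in the definition of $\Sigma_\rho$.
\end{proof}

For $\lambda\in X_*(T)$, let $G_{\rho,\lambda}$ be the centralizer of $\lambda$ in $G_\rho$. Let $T_{\rho,\lambda}$ be the largest subtorus of $T$ on which all weights of $V_\rho^\lambda$ and all roots of $G_{\rho,\lambda}$ are trivial.

\begin{thm}\label{t:nonempty}
We have $Z_\rho\neq\emptyset$ if and only if $\langle\theta,\lambda\rangle\geq0$ for all $\lambda\in\Sigma_\rho$. In this case the following hold.
\begin{enumerate}
\item $F_\rho\neq\emptyset$ if and only if $(\rho,\lambda)=0$ for all $\lambda\in\Sigma_\rho^0$.
\item $F_\rho\cap Y^\st\neq\emptyset$ if and only if $\Sigma_\rho^0=\{0\}$.
\item If $\lambda\in\Sigma_\rho^0$ minimizes $\dim V_\rho^\lambda+\dim G_{\rho,\lambda}$, then
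\[
d(\rho)=\dim V_\rho^\lambda-\dim G_{\rho,\lambda}+\dim T_{\rho,\lambda}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Remove from $V_\rho$ those sets $G_\rho V_\rho^{\lambda\geq0}$ which are proper subsets, and let $v$ lie in the dense open set that remains. By Lemma~\ref{l:euler}, the one-parameter subgroups of $G_\rho$ with a limit at $v$ are, up to conjugation, exactly the elements of $\Sigma_\rho$. Each of the open sets $V_\rho^\sst$, $V_\rho^\cen$ and $V_\rho^\st$ is non-empty if and only if it contains such a point. This proves everything except~(3).

For (3), we drop $\rho$ from the notation. Regard $\lambda$ as a lift for the trivial action of $\Gm$. By Proposition~\ref{p:finite}, the morphism $(V^\lambda)^\sst\git G_\lambda\to Y$ is finite. It is surjective because $GV^{\lambda\geq0}=V$ and $\langle\theta,\lambda\rangle=0$. The central torus $T_\lambda$ of $G_\lambda$ acts trivially on $V^\lambda$, which has semi-stable points. So $\theta$ descends to $G_\lambda/T_\lambda$. The formula follows once we know that this group has a stable point in $V^\lambda$.

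Suppose that it has none. The argument of the first paragraph gives $\eta\in X_*(T)\setminus X_*(T_\lambda)$ with $\langle\theta,\eta\rangle=0$ and $G_\lambda(V^\lambda)^{\eta\geq0}=V^\lambda$. Put $\lambda'=m\lambda+\eta$ with $m$ large. Then
\[
V^{\lambda'\geq0}=(V^\lambda)^{\eta\geq0}\oplus V^{\lambda>0}.
\]
Hence $G_\lambda V^{\lambda'\geq0}=V^{\lambda\geq0}$, and $\lambda'\in\Sigma^0$. We have $V^{\lambda'}\sub V^\lambda$ and $G_{\lambda'}\sub G_\lambda$, and one of the inclusions is strict since $\eta\notin X_*(T_\lambda)$. This contradicts the choice of $\lambda$.
\end{proof}

Together with Theorem~\ref{t:components}, this yields the following.

\begin{cor}
The number of connected components of $Y^\TT$, and the number of its irreducible components of each dimension, depend only on the root datum of $G$, on $\theta$, and on the weights of $T\times\TT$ in $V$ with their multiplicities. They do not depend on the characteristic.
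\end{cor}

\section{Application: Semi-stable quiver moduli}\label{s:quiver}

Let $Q$ be a finite quiver with dimension vector $\alpha$, and let $\theta\in\Z^{Q_0}$ satisfy $\sum_i\theta_i\alpha_i=0$. Take
\[
G=\prod_{i\in Q_0}\GL_{\alpha_i},\qquad V=\bigoplus_{a\colon i\to j}\Hom(k^{\alpha_i},k^{\alpha_j}),
\]
with the character $\prod_i\det(g_i)^{\theta_i}$ and the standard inner product. Then $Y=M^{\theta\text{-}\sst}(Q,\alpha)$, and the polystable points are the direct sums of $\theta$-stable representations \cite{Kin94}. Let $\TT$ scale the arrow $a$ with weight $w_a\in\Z^r$.

Let $\hat Q$ be the quiver with vertex set $Q_0\times\Q^r$ and an arrow $(i,\xi)\to(j,\xi+w_a)$ for each $a\colon i\to j$ and each $\xi$. Put $\hat\theta_{i,\xi}=\theta_i$. A dimension vector $\beta$ of $\hat Q$ \emph{covers} $\alpha$ if $\sum_\xi\beta_{i,\xi}=\alpha_i$ for all $i$. For a finite-dimensional representation $M$ of $\hat Q$, set
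\[
b(M):=\sum_{i,\xi}(\dim M_{i,\xi})\,\xi\in\Q^r .
\]
The following extends Weist's theorem \cite{Wei13} to semi-stable moduli spaces.

\begin{thm}
In every characteristic, $M^{\theta\text{-}\sst}(Q,\alpha)^\TT$ is a disjoint union of locally closed subsets $F_\beta$, indexed by the covers $\beta$ of $\alpha$. The stratum $F_\beta$ is isomorphic to the open subset of $M^{\hat\theta\text{-}\sst}(\hat Q,\beta)$ where every stable summand $M$ satisfies $b(M)=0$. If $F_\beta\neq\emptyset$, then $M^{\hat\theta\text{-}\sst}(\hat Q,\beta)$ is the normalization of its closure.
\end{thm}

\begin{proof}
A lift $\rho$ is a $\Q^r$-grading of the spaces $k^{\alpha_i}$, so its conjugacy class is a cover $\beta$. The group $G_\rho$ consists of the graded automorphisms, and $V_\rho$ of the representations in which each arrow $a$ has degree $w_a$. Hence $Y_\rho=M^{\hat\theta\text{-}\sst}(\hat Q,\beta)$. For a direct sum of stable representations $M_j$ of $\hat Q$, a maximal torus of the stabilizer is generated by the one-parameter subgroups $\eta_j$ which scale the summands. As $(\rho,\eta_j)=b(M_j)$, Lemma~\ref{l:centered} identifies $Y_\rho^\cen$ with the open set in the statement.

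By Theorem~\ref{t:main}, it remains to see that all points of $Y$ are tame. Let $x=\bigoplus_jM_j\otimes k^{m_j}$, where now the $M_j$ are pairwise non-isomorphic stable representations of $Q$. The stabilizer group scheme is the unit group $H=\prod_j\GL_{m_j}$ of the endomorphism algebra, which is smooth. So $T_x(Gx)$ is the image of $\mathfrak g\to V$. This map has the form
\[
\bigoplus_{j,l}\delta_{jl}\otimes\mathrm{id}_{\Hom(k^{m_j},k^{m_l})},
\]
where $H$ acts on the second factors only. Any vector space complements of the images of the $\delta_{jl}$ give an $H$-invariant complement of $T_x(Gx)$.
\end{proof}

\section{Counterexamples}\label{s:examples}

Throughout this section, $\TT=\Gm$. Recall that a GIT quotient of a vector space is normal. We first show that connected components need not be irreducible.

\begin{ex}
Let $G=\Gm$ and $\theta=0$, and let $(g,t)$ act on $k^4$ by $\diag(gt,g^{-1}t^{-1},gt^{-1},g^{-1}t)$. Then $Y$ is the quadric cone with coordinates $v_1v_2$, $v_3v_4$, $v_1v_4$, $v_2v_3$, and $Y^\TT$ is cut out by the last two. It consists of two lines which meet in a point. Correspondingly, $d(\pm1)=1$, and $d=0$ elsewhere on $\cA=\R$.
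\end{ex}

Irreducible components need not be normal, even under the hypotheses of \cite{BF23}.

\begin{ex}\label{e:umbrella}
Let $\operatorname{char}k=0$, $G=\mathrm{SO}_3$, $V=(k^3)^3$ and $\theta=0$, with
\[
t.(v_1,v_2,v_3)=(tv_1,v_2,t^{-1}v_3).
\]
The fixed space of an element $g\neq1$ is a line, and three vectors on a line have infinite stabilizer. So $G$ acts freely on $V^\st$. By classical invariant theory, $k[V]^G$ is generated by the scalar products $g_{ij}$ and the determinant $D$, with the single relation $D^2=\det(g_{ij})$. The generators of weight zero are $g_{13}$, $g_{22}$ and $D$. Hence $Y^\TT$ is the Whitney umbrella
\[
D^2=-g_{13}^2\,g_{22},
\]
which is irreducible and not normal. The open stratum belongs to the lift $\rho$ with weights $1,0,-1$ on $k^3$, for which $Y_\rho=\mathbb A^2$. The double line is the stratum $F_0$.
\end{ex}

Now let $\operatorname{char}k=p>0$, $G=\GL_2$ and $\theta=\det$. For a matrix $g$, let $g^{(p)}$ be the matrix of the $p$th powers of its entries. Given a representation $N$, let $G$ act on $V=M_{2\times2}\oplus N$ by
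\[
g(A,u)=(g^{(p)}A,gu).
\]
The points with $\det A\neq0$ are stable by Theorem~\ref{t:HM}, and their image is an affine open set $\Omega\sub Y^\st$. The Lie algebra $\mathfrak g$ acts trivially on the first summand. Therefore,
\begin{equation}\label{e:killed}
\text{for $\varphi\in k[\Omega]$, the polynomial $\psi(u)=\varphi(\pi(1,u))$ on $N$ is annihilated by $\mathfrak g$.}
\end{equation}
In both examples below we take $\rho(t)=\diag(t,1)$, so that $G_\rho$ is the diagonal torus.

\begin{ex}\label{e:nonnormal}
Let $N=\mathfrak{gl}_2$ with the conjugation action, and $t.(A,B)=(A\diag(t^p,1),B)$.

The group $G(k)$ acts freely on the semi-stable points. Indeed, if $g\neq1$ fixes $(A,B)$, then $E=\ker(g-1)$ is a proper $B$-invariant subspace, and $E^{(p)}$ contains the image of $A$. A one-parameter subgroup with weight $0$ on $E$ and weight $-1$ on a complement then destabilizes $(A,B)$.

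The space $V_\rho$ consists of the pairs of diagonal matrices. Such a pair is semi-stable, and then stable, precisely when $A$ is invertible. So $Y_\rho=\Spec k[b_1,b_2]$, where $B=\diag(b_1,b_2)$. The set $F_\rho$ is a connected component of $(Y^\st)^\TT$ which is closed in $\Omega$. Its coordinate ring $R$ is the image of $k[\Omega]$ in $k[b_1,b_2]$.

The trace and determinant of $B$ and the entries of $A^{-1}B^{(p)}A$ are invariant. Thus
\[
b_1+b_2,\quad b_1b_2,\quad b_1^p,\quad b_2^p\ \in R .
\]
So $k(b_1,b_2)$ is both separable and purely inseparable over the fraction field of $R$, and the two fields agree. On the other hand, \eqref{e:killed} shows that the linear part of $\psi$ vanishes on $[E_{12},E_{21}]=E_{11}-E_{22}$. Hence $b_1\notin R$, although $b_1$ is integral over $R$. The component $F_\rho$ is therefore not normal, and it is not isomorphic to the stable quotient of any vector space.
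\end{ex}

\begin{ex}\label{e:insep}
Let $N=\Sym^p(k^2)$ and $t.(A,u)=(A\diag(t^p,1),t^pu)$. Then
\[
V_\rho=\{(\diag(a_1,a_2),\,c\,e_1^p)\},
\]
and $Y_\rho=V_\rho^\st/G_\rho$ is the projective line with coordinates $[a_1:c]$. On the chart $a_1=1$, the map $i_\rho$ is $c\mapsto\pi(1,ce_1^p)\in\Omega$. The element $E_{12}\in\mathfrak g$ sends $ce_1^p+c'e_1^{p-1}e_2$ to $c'e_1^p$. By \eqref{e:killed},
\[
c'\,\frac{\partial}{\partial c}\,\psi\bigl(ce_1^p+c'e_1^{p-1}e_2\bigr)=0 .
\]
Dividing by $c'$ and then setting $c'=0$ gives $\psi(ce_1^p)\in k[c^p]$. So the bijection $Y_\rho\to F_\rho$ is inseparable. In particular, it is not the normalization map.
\end{ex}

\begin{thebibliography}{AKLPR22}

\bibitem[AHR19]{AHR19}
J.~Alper, J.~Hall, and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162 (version of 2025).

\bibitem[AJ24]{AJ24}
J.~Alper and F.~Janda, \emph{Structure results for torus fixed loci}, arXiv:2402.10823 (2024).

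\bibitem[AKLPR22]{AKLPR22}
D.~Aranha, A.\,A.~Khan, A.~Latyntsev, H.~Park, and C.~Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652 (2022).

\bibitem[BGM19]{BGM19}
M.~Bate, H.~Geranios, and B.~Martin, \emph{Orbit closures and invariants}, Math.~Z.\ \textbf{293} (2019), 1121--1159.

\bibitem[BS00]{BS00}
A.~Berenstein and R.~Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J.~Amer.\ Math.\ Soc.\ \textbf{13} (2000), 433--466.

\bibitem[BF23]{BF23}
A.-M.~Brecan and H.~Franzen, \emph{Torus actions on quotients of affine spaces}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{7} (2023), Article No.~18.

\bibitem[CB96]{CB96}
W.~Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull.\ London Math.\ Soc.\ \textbf{28} (1996), 363--366.

\bibitem[Dem74]{Dem74}
M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.~(4) \textbf{7} (1974), 53--88.

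\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem[Kem78]{Kem78}
G.\,R.~Kempf, \emph{Instability in invariant theory}, Ann.\ of Math.~(2) \textbf{108} (1978), 299--316.

\bibitem[Kin94]{Kin94}
A.\,D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart.~J.\ Math.\ Oxford Ser.~(2) \textbf{45} (1994), 515--530.

\bibitem[Kir84]{Kir84}
F.\,C.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math.\ Notes, vol.~31, Princeton Univ.\ Press, 1984.

\bibitem[Lun73]{Lun73}
D.~Luna, \emph{Slices \'etales}, Bull.\ Soc.\ Math.\ France M\'em.\ \textbf{33} (1973), 81--105.

\bibitem[Lun75]{Lun75}
D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent.\ Math.\ \textbf{29} (1975), 231--238.

\bibitem[Ric77]{Ric77}
R.\,W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull.\ London Math.\ Soc.\ \textbf{9} (1977), 38--41.

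\bibitem[Wei13]{Wei13}
T.~Weist, \emph{Localization in quiver moduli spaces}, Represent.\ Theory \textbf{17} (2013), 382--425.

\end{thebibliography}
\end{document}
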